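# Short proofs for monotonicity in inverse medium scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griesmaier and Harrach proved a monotonicity relation for the far field operator of a penetrable scatterer and derived from it tests that characterize the support of the scatterer. We give short proofs of these results. The monotonicity relation follows from the Lippmann–Schwinger equation and one inequality for the volume potential, which we read off from a Fourier series. The same inequality places the real part of the far field operator between two Born far field operators, up to finitely many eigenvalues. The support tests thereby reduce to one statement about free waves. Indefinite scatterers need no additional tools and no boundary regularity, and the constants in the tests can be chosen arbitrarily close to one.

## 1. Introduction

The monotonicity method locates a penetrable scatterer by comparing its far field operator with operators attached to probing domains. Griesmaier and Harrach [4] justified the method for the Helmholtz equation on $\mathbb R^d$, building on work for impedance tomography [7] and for the Helmholtz equation on bounded domains [6]. Their central result is a *monotonicity relation* [4, Thm. 3.2], which bounds the difference of two far field operators from below by a weighted integral of the difference of the contrasts, up to a finite dimensional subspace. Their *support characterizations* [4, Thms. 5.1–5.3] rest on this relation. In this article we reprove both by a shorter route.

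The proof of the relation in [4] expands the energy of the difference of two scattered fields with Green's formula. It controls the resulting boundary term by means of two exterior boundary value problems. The support characterizations also use localized wave functions, obtained from range inclusions, and a comparison of total and incident fields. For indefinite contrasts the original argument had a gap. The erratum [5] closes it by constructing simultaneously localized wave functions, under stronger assumptions on the boundary and on the contrast.

Shorter arguments are known when the contrast is bounded away from zero. Lakshtanov and Lechleiter [9] factorize the difference of two far field operators and write the middle factor as a coercive plus a compact operator. This gives the sign of all but finitely many eigenvalues when the difference of the contrasts has one sign and is bounded away from zero on its support. Furuya [2] develops this approach into an abstract theorem and applies it to media with $q\ge q_0>0$, with test parameters strictly below the critical value. In these arguments the coercive term absorbs the compact remainder. They do not yield the monotonicity relation itself, which asserts that the remainder has a sign. The recent regularization scheme [3] relies on the results of [4].

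Our main observation is that this sign comes from the inequality
$$
\operatorname{Re}\langle Gf,f\rangle\ \ge\ \mu\,\|Gf\|^2
$$
for the free volume potential $G$. For every $\mu\geq 0$ it holds as soon as finitely many Fourier coefficients of $f$ vanish. Together with the Cauchy–Schwarz inequality it also bounds the remainder from above, so that total fields drop out of the support problem altogether. What is left is a Runge approximation for Herglotz wave functions. Thus we need no exterior boundary value problem, no range inclusion, no comparison of total and incident fields, and no simultaneous localization.

Several ingredients are borrowed. Lemma 3.3 is the factorization of [9] written as a quadratic form, and we derive it by the usual algebra of stationary scattering theory. The truncation and periodization of the fundamental solution in Lemma 3.4 is the device behind Vainikko's fast solver [10]. Lemma 4.2 is the classical duality proof of the Runge property due to Lax and Malgrange. Runge approximation has already been used to localize solutions on bounded domains in [6].

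Section 2 fixes the notation and lists the textbook facts that we use. We prove the monotonicity relation in Section 3, treat localization in Section 4, and deduce the support characterizations in Section 5.

## 2. The scattering problem

Let $d\in\{2,3\}$ and $k>0$. A *weight* is a real-valued, compactly supported function in $L^\infty(\mathbb R^d)$, and a *contrast* is a weight $q>-1$. Inequalities between weights are meant almost everywhere. Throughout, $\Omega=B_R(0)$ is a ball containing the supports of all weights under discussion. Functions on subsets of $\mathbb R^d$ are extended by zero, and inner products are linear in the first argument.

For $g\in L^2(S^{d-1})$ the *Herglotz wave function* is
$$
u^i_g(x)=\int_{S^{d-1}}e^{\mathrm ikx\cdot\theta}g(\theta)\,ds(\theta).
$$
Given a contrast $q$, the *total field* $u_{q,g}\in H^2_{\rm loc}(\mathbb R^d)$ is the solution of $\Delta u+k^2(1+q)u=0$ for which $u-u^i_g$ satisfies the Sommerfeld radiation condition. The *far field operator* $F_q$ on $L^2(S^{d-1})$ is defined by
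$$
(u_{q,g}-u^i_g)(x)=C_d\,\frac{e^{\mathrm ik|x|}}{|x|^{(d-1)/2}}\,(F_qg)\Big(\frac{x}{|x|}\Big)+O\big(|x|^{-(d+1)/2}\big),
$$
where $C_2=e^{\mathrm i\pi/4}/\sqrt{8\pi k}$ and $C_3=1/(4\pi)$. The *scattering operator* is $\mathcal S_q=I+2\mathrm ik|C_d|^2F_q$.

Let $\Phi$ be the radiating fundamental solution, which is $\frac{\mathrm i}{4}H^{(1)}_0(k|x|)$ for $d=2$ and $e^{\mathrm ik|x|}/(4\pi|x|)$ for $d=3$. We define the compact operators
$$
H:L^2(S^{d-1})\to L^2(\Omega),\quad Hg=u^i_g|_\Omega,
\qquad
G:L^2(\Omega)\to L^2(\Omega),\quad Gf=(\Phi*f)|_\Omega .
$$
We use the following standard facts (see [1, Chs. 2, 3, 8] and [8, Ch. 6]).

**(F1)** For $f\in L^2(\Omega)$, the function $w=\Phi*f\in H^2_{\rm loc}(\mathbb R^d)$ is the radiating solution of $\Delta w+k^2w=-f$, and its far field pattern is $H^*f$. If $H^*f=0$, then $w=0$ outside $\overline\Omega$ (Rellich's lemma).

**(F2)** The operator $I-k^2Gq$ has a bounded inverse on $L^2(\Omega)$, and
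$$
u_{q,g}=Hg+G(k^2q\,u_{q,g})\quad\text{in }\Omega,\qquad F_qg=H^*(k^2q\,u_{q,g}). \tag{2.1}
$$

**(F3)** Solutions of $\Delta u+k^2u=0$ are real analytic, and $u^i_g\equiv0$ only if $g=0$. In particular, the zero set of $u^i_g$ has measure zero when $g\ne0$.

The integral $\int_{S^{d-1}}e^{\mathrm ikx\cdot\theta}ds(\theta)$ equals $2\pi J_0(k|x|)$ for $d=2$ and $4\pi\sin(k|x|)/(k|x|)$ for $d=3$. In both cases, multiplying it by $k|C_d|^2$ gives $\operatorname{Im}\Phi(x)$. Comparing kernels, we obtain
$$
G-G^*=2\mathrm ik|C_d|^2HH^*. \tag{2.2}
$$

The *Born far field operator* of a weight $p$ is $T[p]=k^2H^*pH$. It is compact and self-adjoint, it does not depend on $\Omega$, and
$$
\langle T[p]g,g\rangle=k^2\int p\,|u^i_g|^2\,dx .
$$
For a bounded open set $B$, the probing operator of [4] is $T_B=T[\chi_B]$.

## 3. The monotonicity relation

We write $\operatorname{Re}A=\frac12(A+A^*)$. For compact self-adjoint operators, $A_1\le_{\rm fin}A_2$ means that $A_2-A_1$ has only finitely many negative eigenvalues, counted with multiplicity.

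This holds if and only if the quadratic form of $A_2-A_1$ is nonnegative on $V^\perp$ for some finite dimensional subspace $V$. It fails if and only if that form is negative definite on subspaces of arbitrarily large dimension. Both statements follow from the spectral theorem, because every subspace of dimension greater than $\dim V$ meets $V^\perp$ nontrivially. In particular, $\le_{\rm fin}$ is transitive.

The first inequality in (3.1) below is the monotonicity relation [4, Thm. 3.2].

**Theorem 3.1.** *Let $q_1,q_2$ be contrasts and let $\varepsilon>0$. There is a finite dimensional subspace $V\subseteq L^2(S^{d-1})$ such that, for all $g\in V^\perp$,*
$$
0\ \le\ \operatorname{Re}\big\langle \mathcal S_{q_1}^*(F_{q_2}-F_{q_1})g,g\big\rangle-k^2\!\int(q_2-q_1)|u_{q_1,g}|^2dx\ \le\ \varepsilon k^2\!\int|q_2-q_1|\,|u_{q_1,g}|^2dx . \tag{3.1}
$$
*In particular, $q_1\le q_2$ implies $\operatorname{Re}(\mathcal S_{q_1}^*F_{q_1})\le_{\rm fin}\operatorname{Re}(\mathcal S_{q_1}^*F_{q_2})$.*

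**Remark 3.2.** By (3.3) below, the term $\operatorname{Re}\langle \mathcal S_{q_1}^*(F_{q_2}-F_{q_1})g,g\rangle$ changes its sign when $q_1$ and $q_2$ are interchanged. Hence $\mathcal S_{q_1}^*$ may be replaced by $\mathcal S_{q_2}^*$ in Theorem 3.1. Applying the theorem to the pair $(q_2,q_1)$ also gives
$$
\operatorname{Re}\big\langle \mathcal S_{q_1}^*(F_{q_2}-F_{q_1})g,g\big\rangle\le k^2\int(q_2-q_1)|u_{q_2,g}|^2dx
$$
on the orthogonal complement of a finite dimensional subspace. These statements are [4, Rem. 3.3 and Cor. 3.4]. ◊

We prepare the proof with two lemmas. For $g\in L^2(S^{d-1})$ we abbreviate
$$
u_j=u_{q_j,g}|_\Omega,\qquad f_j=k^2q_ju_j,\qquad f=f_2-f_1,\qquad w=u_2-u_1 .
$$
Then (2.1) gives
$$
w=Gf,\qquad (F_{q_2}-F_{q_1})g=H^*f. \tag{3.2}
$$

**Lemma 3.3.** *For all $g\in L^2(S^{d-1})$,*
$$
\big\langle \mathcal S_{q_1}^*(F_{q_2}-F_{q_1})g,g\big\rangle=k^2\int(q_2-q_1)\,u_2\overline{u_1}\,dx. \tag{3.3}
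$$

*Proof.* By (2.1) and (2.2),
$$
H\mathcal S_{q_1}g=Hg+(G-G^*)f_1=u_1-G^*f_1 .
$$
Using (3.2), we see that the left hand side of (3.3) equals
$$
\langle f,u_1-G^*f_1\rangle=\langle f_2-f_1,u_1\rangle-\langle u_2-u_1,f_1\rangle=\langle f_2,u_1\rangle-\langle u_2,f_1\rangle .
$$
The last step holds because $\langle f_1,u_1\rangle$ is real. The final expression is the right hand side of (3.3). ∎

**Lemma 3.4.** *For every $\mu\ge0$ there is a finite dimensional subspace $W\subseteq L^2(\Omega)$ such that*
$$
\operatorname{Re}\langle G\varphi,\varphi\rangle\ge\mu\|G\varphi\|_{L^2(\Omega)}^2\qquad\text{for all }\varphi\in W^\perp .
$$

*Proof.* Let $Q=(-3R,3R)^d$. Choose $\eta\in C_0^\infty(Q)$ with $\eta=1$ on $B_{2R}(0)$, and put $K=\eta\Phi\in L^1(\mathbb R^d)$. Then $-(\Delta+k^2)K=\delta_0+\rho$ with $\rho\in C_0^\infty(Q)$. The Fourier transform $\widehat K(\xi)=\int K(x)e^{-\mathrm i\xi\cdot x}dx$ therefore satisfies
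$$
(|\xi|^2-k^2)\,\widehat K(\xi)=1+\widehat\rho(\xi)\to1\qquad\text{as }|\xi|\to\infty .
$$
Consequently,
$$
\operatorname{Re}\widehat K(\xi)\ge\mu|\widehat K(\xi)|^2 \tag{3.4}
$$
for all large $|\xi|$.

The functions $e_\xi(x)=|Q|^{-1/2}e^{\mathrm i\xi\cdot x}$, $\xi\in\frac{\pi}{3R}\mathbb Z^d$, form an orthonormal basis of $L^2(Q)$. Let $W$ be the span of the finitely many $e_\xi|_\Omega$ for which (3.4) fails.

Convolution on $Q$ with the periodic extension of $K|_Q$ multiplies $e_\xi$ by $\widehat K(\xi)$. For $x,y\in\Omega$ we have $|x-y|<2R$, so the periodic kernel at $x-y$ equals $\Phi(x-y)$. Thus, for $\varphi\in L^2(\Omega)$,
$$
G\varphi=\sum_\xi\widehat K(\xi)\langle\varphi,e_\xi\rangle e_\xi\qquad\text{in }\Omega .
$$
If $\varphi\in W^\perp$, then Parseval's identity and (3.4) give
$$
\operatorname{Re}\langle G\varphi,\varphi\rangle=\sum_\xi\operatorname{Re}\widehat K(\xi)\,|\langle\varphi,e_\xi\rangle|^2\ \ge\ \mu\sum_\xi|\widehat K(\xi)|^2|\langle\varphi,e_\xi\rangle|^2\ \ge\ \mu\|G\varphi\|^2_{L^2(\Omega)} .\qquad∎
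$$

*Proof of Theorem 3.1.* Put $p=k^2(q_2-q_1)$, and let $r$ be the middle expression in (3.1). By Lemma 3.3, $r=\operatorname{Re}\langle w,pu_1\rangle$. Since $pu_1=f-k^2q_2w$ and $w=Gf$, we have
$$
r=\operatorname{Re}\langle Gf,f\rangle-k^2\int q_2|w|^2dx .
$$
Take $W$ from Lemma 3.4 with $\mu=k^2\|q_2\|_\infty+\|p\|_\infty/\varepsilon$. By (F2), the map $A:g\mapsto f$ is linear and bounded, and we set $V=A^*W$. If $g\in V^\perp$, then $f\in W^\perp$, and hence
$$
r\ \ge\ \big(\mu-k^2\|q_2\|_\infty\big)\|w\|^2_{L^2(\Omega)}\ \ge\ \frac1\varepsilon\int|p|\,|w|^2dx\ \ge\ 0 .
$$
This is the first inequality in (3.1). The second one follows from
$$
r^2\le\int|p|\,|w|^2dx\int|p|\,|u_1|^2dx\le\varepsilon r\int|p|\,|u_1|^2dx .\qquad∎
$$

For $q_1=0$ we have $F_{q_1}=0$, $\mathcal S_{q_1}=I$ and $u_{q_1,g}=u^i_g$. Theorem 3.1 then takes the following form.

**Corollary 3.5.** *For every contrast $q$ and every $\varepsilon>0$,*
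$$
T[q]\ \le_{\rm fin}\ \operatorname{Re}F_q\ \le_{\rm fin}\ T\big[q+\varepsilon|q|\big]. \tag{3.5}
$$

## 4. Localization of free waves

In view of (3.5), it remains to compare Born operators. Clearly $p_1\le p_2$ implies $T[p_1]\le T[p_2]$. The next theorem is a partial converse. By a *domain* we mean a connected open set.

**Theorem 4.1.** *Let $p_1,p_2$ be weights and let $O\subseteq\mathbb R^d$ be an unbounded domain. If $p_1\ge p_2$ in $O$, with strict inequality on a subset of $O$ of positive measure, then $T[p_1]\not\le_{\rm fin}T[p_2]$.*

We derive this from an approximation lemma.

**Lemma 4.2.** *Let $O$ be an unbounded domain, let $E\subseteq\Omega$ be an open ball with $\overline E\subseteq O$, and let $M=\Omega\setminus O$. For every $h\in L^2(S^{d-1})$, the function $\chi_Eu^i_h$ is a limit of Herglotz wave functions in $L^2(E\cup M)$.*

*Proof.* Let $f\in L^2(E\cup M)$ be orthogonal to all Herglotz wave functions, that is, $H^*f=0$. It suffices to show that $f$ is orthogonal to $\chi_Eu^i_h$.

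By (F1), $w=\Phi*f$ vanishes outside $\overline\Omega$. The set $O\setminus\overline E$ is an unbounded domain, because a path in $O$ can be diverted around $\overline E$ through a thin shell. In this domain $\Delta w+k^2w=0$, so $w=0$ there by analyticity.

Choose $\psi\in C_0^\infty(O)$ with $\psi=1$ near $\overline E$. Then $(\Delta+k^2)(\psi\overline{u^i_h})$ is supported in $O\setminus\overline E$, and therefore
$$
\int_Ef\,\overline{u^i_h}\,dx=\int f\,\psi\overline{u^i_h}\,dx=-\int w\,(\Delta+k^2)\big(\psi\overline{u^i_h}\big)\,dx=0 .\qquad∎
$$

*Proof of Theorem 4.1.* Put $p=p_1-p_2$ and choose an open ball $E$ with $\overline E\subseteq O$ and $\int_Ep\,dx>0$. We may assume that $E\subseteq\Omega$, and we put $M=\Omega\setminus O$. By (F3),
$$
(h,h')\mapsto\int_Ep\,u^i_h\,\overline{u^i_{h'}}\,dx
$$
is an inner product on $L^2(S^{d-1})$. Given $n\in\mathbb N$, let $h_1,\dots,h_n$ be orthonormal with respect to it. By Lemma 4.2 there are $g_1,\dots,g_n$ with $u^i_{g_j}$ so close to $\chi_Eu^i_{h_j}$ in $L^2(E\cup M)$ that the Hermitian matrix
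$$
\Big(\int_{E\cup M}p\,u^i_{g_j}\overline{u^i_{g_l}}\,dx\Big)_{j,l=1}^n
$$
is close to the identity, and hence positive definite. On the rest of $\Omega$ we have $p\ge0$. Thus $\langle T[p]g,g\rangle>0$ for $g=\sum_jc_jg_j$ and every $c\in\mathbb C^n\setminus\{0\}$. So $T[p]$ is positive definite on a subspace of dimension $n$, and $n$ was arbitrary. ∎

**Remark 4.3.** Although Section 5 does not need this, the argument also applies to total fields. Let $q$ be a contrast. Let $p$ be a weight with $p\ge0$ in an unbounded domain $O$ and $p>0$ in an open ball $E$ with $\overline E\subseteq O$. We claim that $g\mapsto\int p|u_{q,g}|^2dx$ is positive definite on subspaces of arbitrarily large dimension.

Analyticity is now replaced by unique continuation: a solution of $\Delta u+k^2(1+q)u=0$ in a domain is zero if it vanishes on a nonempty open subset (see [6, Sec. 2.3]). If $f\in L^2(E\cup M)$ is orthogonal to all $u_{q,g}$, then (F2) shows that $\varphi=(I-k^2qG^*)^{-1}f$ satisfies $H^*\varphi=0$. By (2.2), $G^*\varphi=G\varphi$. Hence $w=\Phi*\varphi$ solves $\Delta w+k^2(1+q)w=-f$ and vanishes outside $\overline\Omega$. Moreover, $u_{q,h}|_E=0$ implies $h=0$, by unique continuation, (2.1) and (F3). The two proofs above now apply with $u_{q,g}$ in place of $u^i_g$ and $k^2(1+q)$ in place of $k^2$.

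Taking $q=q_1$ and $p=q_2-q_1$ and using (3.1), we obtain the converse monotonicity relation [4, Thm. 4.6]. Next let $B,D$ be bounded and open, with $O=\mathbb R^d\setminus\overline D$ connected and $B\not\subseteq\overline D$, and take $p=\chi_B-m^2\chi_D$. For any finite dimensional $V$ we find, after scaling, $g_m\in V^\perp$ with
$$
\int_B|u_{q,g_m}|^2dx=m\qquad\text{and}\qquad\int_D|u_{q,g_m}|^2dx<\frac1m .
$$
These are the localized wave functions of [4, Thm. 4.1]. ◊

## 5. Characterization of the support

In this section $B,D\subseteq\mathbb R^d$ are bounded and open. The contrast $q$ vanishes a.e. outside $D$ and satisfies
$$
\operatorname{supp}q=\overline D,\qquad q_{\min}\le q\le q_{\max}\quad\text{in }D .
$$
We start with the tests for sign definite contrasts [4, Thms. 5.1 and 5.2].

**Theorem 5.1.** *Suppose that $\mathbb R^d\setminus\overline D$ is connected.*

*(a) If $B\subseteq D$ and $q_{\min}\ge0$, then $\alpha T_B\le_{\rm fin}\operatorname{Re}F_q$ for all $\alpha\le q_{\min}$.*

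*(b) If $B\subseteq D$, $q_{\max}\le0$ and $0<C<1$, then $\operatorname{Re}F_q\le_{\rm fin}\alpha T_B$ for all $\alpha\ge Cq_{\max}$.*

*(c) If $B\not\subseteq\overline D$, then $\alpha T_B\not\le_{\rm fin}\operatorname{Re}F_q$ for all $\alpha>0$, and $\operatorname{Re}F_q\not\le_{\rm fin}\alpha T_B$ for all $\alpha<0$.*

*Proof.* In (a) we have $\alpha\chi_B\le q$. In (b) we take $\varepsilon=1-C$ and have $q+\varepsilon|q|=Cq\le\alpha\chi_B$. Both assertions now follow from (3.5).

For (c), let $O=\mathbb R^d\setminus\overline D$. Then $q=0$ in $O$, and $B\cap O$ has positive measure. Theorem 4.1 gives
$$
T[\alpha\chi_B]\not\le_{\rm fin}T\big[q+\tfrac12|q|\big]\quad\text{if }\alpha>0,
\qquad
T[q]\not\le_{\rm fin}T[\alpha\chi_B]\quad\text{if }\alpha<0 .
$$
The assertion follows from (3.5) and transitivity. ∎

We turn to indefinite contrasts, which are the subject of [4, Thm. 5.3] and of its corrected version in [5].

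**Theorem 5.2.** *Suppose that $\mathbb R^d\setminus\overline B$ is connected, and that every point of $\partial D$ has a neighborhood in which $q\ge0$ or in which $q\le0$.*

*(a) If $D\subseteq B$ and $C>1$, then*
$$
\alpha T_B\le_{\rm fin}\operatorname{Re}F_q\le_{\rm fin}\beta T_B\qquad\text{for all }\alpha\le\min\{0,q_{\min}\},\ \ \beta\ge\max\{0,Cq_{\max}\}.
$$

*(b) If $D\not\subseteq\overline B$, then $\alpha T_B\not\le_{\rm fin}\operatorname{Re}F_q$ for all $\alpha\in\mathbb R$, or $\operatorname{Re}F_q\not\le_{\rm fin}\beta T_B$ for all $\beta\in\mathbb R$.*

**Remark 5.3.** Our sign condition is implied by the local definiteness condition of [4] and also by the stronger one of [5]. The connectedness of $\mathbb R^d\setminus\overline B$ is assumed in [5] as well. Unlike [5], we need no smoothness of $\partial B$ or $\partial D$, and $q$ may tend to zero at $\partial D$.

We have made two conventions of [4] explicit. First, the proofs there write $\int q|u|^2dx$ as an integral over $D$, so $q=0$ a.e. outside $D$ is understood. This is automatic if $\partial D$ has measure zero.

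Second, [4] writes $B\not\subseteq D$ and $D\not\subseteq B$ where we write $B\not\subseteq\overline D$ and $D\not\subseteq\overline B$. The conditions agree when the sets are the interiors of their closures, as is the case for the Lipschitz sets in [5]. For general open sets the closures are necessary, since deleting a point from $D$ or $B$ can destroy an inclusion without changing $F_q$ or $T_B$. ◊

*Proof of Theorem 5.2.* For (a), take $\varepsilon=C-1$. Then
$$
\alpha\chi_B\le q\qquad\text{and}\qquad q+\varepsilon|q|\le C\max\{0,q\}\le\beta\chi_B ,
$$
and (3.5) applies.

For (b), let $O_0$ be the unbounded component of $\mathbb R^d\setminus(\overline B\cup\overline D)$. Since $D\not\subseteq\overline B$, it is a proper open subset of the connected set $\mathbb R^d\setminus\overline B$. Hence it has a boundary point $x\notin\overline B$, and necessarily $x\in\partial D$.

Choose an open ball $U$ centered at $x$ and disjoint from $\overline B$ in which $q$ has one sign. Then $O=O_0\cup U$ is an unbounded domain in which $\chi_B=0$ and $q$ has one sign. Because $x\in\operatorname{supp}q$, we have $q\neq0$ on a subset of $O$ of positive measure. Theorem 4.1 now yields
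$$
\begin{aligned}
T[q]&\not\le_{\rm fin}T[\beta\chi_B]&&\text{for all }\beta\in\mathbb R,&&\text{if }q\ge0\text{ in }O,\\
T[\alpha\chi_B]&\not\le_{\rm fin}T\big[q+\tfrac12|q|\big]&&\text{for all }\alpha\in\mathbb R,&&\text{if }q\le0\text{ in }O.
\end{aligned}
$$
By (3.5) and transitivity, the first case excludes $\operatorname{Re}F_q\le_{\rm fin}\beta T_B$, and the second excludes $\alpha T_B\le_{\rm fin}\operatorname{Re}F_q$. ∎

## Conclusions

The monotonicity relation for the far field operator is a consequence of the fact that the Fourier coefficients of the truncated fundamental solution behave like $|\xi|^{-2}$. The same fact shows that, in the order $\le_{\rm fin}$, the operator $\operatorname{Re}F_q$ lies between the Born operators of $q$ and $q+\varepsilon|q|$. The tests for positive, negative and indefinite contrasts then all follow from one approximation property of free waves. The constants $C$, which are left unspecified in [4, 5], turn out to be independent of the scatterer and may be taken arbitrarily close to one.
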